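\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal zero-counting estimates for zeta-functions of Dedekind type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we determine the best error terms in the zero-counting formula that follow from the Euler product and functional equation of a Dedekind zeta function, with and without the Riemann hypothesis. Assuming the Riemann hypothesis for $\zeta(s)$, we construct Euler products of Dedekind type of large degree $n$ that satisfy the Riemann hypothesis and have zeros $\frac12+iT$ of multiplicity at least $\frac12(n-n_0)\log T/\log\log T$ at arbitrarily large heights. Hence Littlewood's bound for $S(T)$, and the constant $\frac14$ of Carneiro, Chandee and Milinovich, are optimal in this class. If zeros off the critical line are allowed, the optimal coefficient of $\log d_K+n_K\log T$ is $\frac1{2\pi}=0.1591\ldots$.
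\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $n_K$ and absolute discriminant $d_K$, with $r_1$ real and $r_2$ complex places. For $\re(s)>1$, its zeta function $\zeta_K$ is a product of the form
\begin{equation}\label{eq:euler}
Z(s)=\prod_p\prod_{f\in\mathbf f(p)}\left(1-p^{-fs}\right)^{-1}.
\end{equation}
Here the \emph{type} $\mathbf f(p)$ is a list of positive integers whose sum is at most $n_K$, with equality if $p\nmid d_K$. Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
\[
\xi_Z(s):=s(s-1)d_K^{s/2}\gamma_K(s)Z(s),\qquad \gamma_K(s):=\Gamma_\R(s)^{r_1+r_2}\Gamma_\R(s+1)^{r_2}.
\]
We write $\cZ(K)$ for the set of all products \eqref{eq:euler} for which $\xi_Z$ extends to an entire function of order $1$ with $\xi_Z(s)=\xi_Z(1-s)$, and we call them \emph{zeta functions of Dedekind type}. By Hecke's theorem, $\zeta_K\in\cZ(K)$.

Let $N_Z(T)$ count the zeros $\rho$ of $\xi_Z$ with $|\im(\rho)|\le T$ according to multiplicity, where those with $|\im(\rho)|=T$ have weight $\frac12$. We study the error term
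\[
E_Z(T):=N_Z(T)-\frac T\pi\log\left(d_K\left(\frac T{2\pi e}\right)^{n_K}\right).
\]
For $Z=\zeta_K$, a series of papers has established estimates
\begin{equation}\label{eq:classical}
|E_Z(T)|\le C_1(\log d_K+n_K\log T)+C_2n_K+C_3\qquad(T\ge1)
\end{equation}
with the leading constants listed in Table \ref{tab:previous}. Amberger's proof \cite{Am}, which is modelled on Turing's method, applies without change to every $Z\in\cZ(K)$.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|}
\hline
 & $C_1$\\
\hline
Kadiri and Ng \cite{KN} (2012) & $0.506$\\
Trudgian \cite{Tr} (2015) & $0.247$\\
Hasanalizade, Shen and Wong \cite{HSW} (2022) & $0.22737$\\
Amberger \cite{Am} (2025) & $0.194$\\
Bellotti and Wong \cite{BW} (2026) & $0.1892$\\
\hline
\end{tabular}
\caption{Admissible leading constants in \eqref{eq:classical}}
\label{tab:previous}
\end{table}

On the Riemann hypothesis, Littlewood \cite{Li} gained a factor $\log\log T$ in 1924. Only the constant in his bound has been improved since, by Goldston and Gonek \cite{GG} among others. The best result is due to Carneiro, Chandee and Milinovich \cite[Theorem 5]{CCM}. It shows that if all zeros of $\xi_Z$ lie on the critical line, then
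\begin{equation}\label{eq:CCM}
|E_Z(T)|\le\left(\frac12+o(1)\right)\frac{n_K\log T}{\log\log T}\qquad(T\to\infty).
\end{equation}
For $S_Z(T)=\frac1\pi\arg Z(\frac12+iT)=\frac12E_Z(T)+O(n_K)$, the constant is $\frac14$.

The horizontal distribution of the zeros is now much better understood. OpenAI \cite{OA} showed that Dirichlet $L$-functions have no zeros with $\re(s)>\frac78$, and Liu \cite{Liu1} obtained this half-plane for every $\zeta_K$. Proofs of the Riemann hypothesis have since been announced for Dirichlet $L$-functions (see \cite{AC}) and for all Dedekind zeta functions (see \cite{Liu2}). This makes \eqref{eq:CCM} the bound to beat, and it is expected to be far from the truth: Farmer, Gonek and Hughes \cite{FGH} predict the maximal order $\sqrt{\log T\log\log T}$ for $K=\Q$. We show that no improvement of \eqref{eq:CCM}, even of its absolute constant, follows from the Riemann hypothesis, the Euler product and the functional equation. We also find the limit of Table \ref{tab:previous} for the class $\cZ(K)$.

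The closest earlier results concern other classes of zeta functions. Over function fields, Ulmer \cite{Ul} showed that the analogous bound for the order of a central zero is sharp. Diamond, Montgomery and Vorhauer \cite{DMV} showed that the classical zero-free region is sharp for Beurling primes, and we borrow their idea of selecting primes at random. Seip \cite{Se}, Bochkov and Romanov \cite{BR} and Bochkov \cite{Bo} built Euler products over the rational primes with prescribed zeros, but without a functional equation.

Our approach treats the explicit formula as an equation in which both the zeros and the types are unknown. We start from a solution in which the zeros are spread out continuously. We then alternately replace one block of this continuum by actual zeros, and one block of the resulting continuum on the prime side by actual primes. Each replacement is exact and passes its error on to later blocks. The alternating corrections are in the spirit of Kulikov, Nazarov and Sodin \cite{KNS}. The step for the zeros resembles the construction of equal-weight quadratures in \cite{BRV}, and the step for the primes combines Beurling's balayage with the error feedback of sigma-delta quantization \cite{Gu}.

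\section{Results}

Let $m_Z(T)$ be the order of vanishing of $Z$ at $\frac12+iT$. Since $N_Z$ jumps by $2m_Z(T)$ at $T>0$, we have
\begin{equation}\label{eq:jump}
\limsup_{T'\to T}|E_Z(T')|\ge m_Z(T).
\end{equation}
We state the zero-free half-plane that we use as a hypothesis. In both theorems, $\theta=\frac78$ is allowed by \cite{OA,Liu1}, and $\theta=\frac12$ by the results announced in \cite{AC,Liu2}.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $\frac12\le\theta\le\frac78$, and suppose that $\zeta(s)\ne0$ for $\re(s)>\theta$. Let $K$ be a number field with $n_K>n_0$ and with $d_K$ sufficiently large in terms of $n_K$. Then there is $Z\in\cZ(K)$ such that $Z/\zeta$ is entire, all non-trivial zeros of $Z/\zeta$ lie on the critical line, and
\[
m_Z(T)\ge(1-\theta)(n_K-n_0)\frac{\log T}{\log\log T}
\]
for arbitrarily large values of $T$.
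\end{theorem}

Already for $\theta=\frac78$, the quotient $Z/\zeta$ is an $L$-function with integer coefficients that satisfies the Riemann hypothesis and attains Littlewood's order of magnitude, because the multiple zeros that we construct are zeros of $Z/\zeta$. For $\theta=\frac12$ we obtain the constant as well.

\begin{corollary}\label{cor:RH}
Assume the Riemann hypothesis for $\zeta(s)$. Then $\frac12$ is the smallest constant with which \eqref{eq:CCM} holds for all $K$ and all $Z\in\cZ(K)$ that satisfy the Riemann hypothesis.
\end{corollary}

Our second theorem allows zeros off the critical line. Here the examples agree with $\zeta_K$ at almost all primes.

\begin{theorem}\label{thm:strip}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\frac12\le\Theta\le1$ and $\eps>0$. If $Z\in\cZ(K)$ has no zeros with $\re(s)>\Theta$, then
\[
|E_Z(T)|\le\left(\frac{2\Theta-1}{2\pi}+\eps\right)(\log d_K+n_K\log T)+O_{\Theta,\eps}(n_K)\qquad(T\ge1).
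\]
\item[(b)] Let $\frac12\le\theta\le\frac78$ and $\theta<\Theta<1$. There are positive constants $n_0$ and $\beta$, depending only on $\Theta$, with the following property. Let $n_K>n_0$, let $d_K$ be sufficiently large in terms of $n_K,\theta,\Theta$, and suppose that the zeta function of the normal closure of $K$ has no zeros with $\re(s)>\theta$. Then there is $Z\in\cZ(K)$ without zeros in $\re(s)>\Theta$ whose Euler factors differ from those of $\zeta_K$ at only $O(x^{1-\beta})$ primes $p\le x$, and for which
\[
m_Z(T)\ge\frac{2\Theta-1}{2\pi}(n_K-n_0)\log T
\]
for arbitrarily large values of $T$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:C1}
The infimum of the numbers $C_1$ for which \eqref{eq:classical} holds, with some absolute $C_2$ and $C_3$, for all $K$ and all $Z\in\cZ(K)$ is $\frac1{2\pi}$.
\end{corollary}

\begin{remark}
The lower bounds concern the class $\cZ(K)$. They leave open the true order of $E_{\zeta_K}(T)$, and they show that an improvement of \eqref{eq:CCM} for all $\zeta_K$ needs further arithmetic information. The examples in Theorem \ref{thm:main} have type $(1,n_K-1)$ at almost all primes, so, unlike those in Theorem \ref{thm:strip}, they do not obey the Chebotarev law of $K$.
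\end{remark}

\section{Proof of Theorem \ref{thm:main}}

Write $n=n_K$, $D=d_K^{1/n}$ and $\ell(t)=\log(D(|t|+2))$. A \emph{test function} is an even real function $g\in C_c^\infty(\R)$. For a function or a finite measure $\nu$ we put
\[
\hat\nu(z)=\int e^{izu}\,d\nu(u),\qquad\tilde\nu(t)=\int\cos(tu)\,d\nu(u),\qquad\|\nu\|=\int|d\nu|,\qquad\|\nu\|_*=\int u^2\,|d\nu(u)|.
\]
All measures are real, and $\delta_u$ is the unit mass at $u$. For a test function $g$ and a finite measure $\nu$, Fourier inversion gives
\begin{equation}\label{eq:dual}
\int g\,d\nu=\frac1\pi\int_0^\infty\hat g(t)\tilde\nu(t)\,dt\qquad\text{and}\qquad\int\hat g\,d\nu=2\int_0^\infty g(u)\tilde\nu(u)\,du.
\end{equation}

Define $\Lambda_Z$ by $-\frac{Z'}Z(s)=\sum_m\Lambda_Z(m)m^{-s}$. Then $\Lambda_Z(p^k)/\log p$ is the sum of those $f\in\mathbf f(p)$ that divide $k$, so it lies in $[0,n]$. If $Z\in\cZ(K)$ and the zeros of $\xi_Z$ are written as $\frac12+iz$, the explicit formula \cite[Theorem 5.12]{IK} reads
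\begin{equation}\label{eq:explicit}
\sum_z\hat g(z)+2\sum_m\frac{\Lambda_Z(m)}{\sqrt m}g(\log m)=2\hat g\left(\tfrac i2\right)+\int_\R\hat g(t)w_K(t)\,dt,
\end{equation}
where
\[
w_K(t)=\frac{\log d_K}{2\pi}+\frac1\pi\re\frac{\gamma_K'}{\gamma_K}\left(\tfrac12+it\right)=\frac n{2\pi}\ell(t)+O(n).
\]
We first note that it suffices to solve \eqref{eq:explicit}.

\begin{lemma}\label{lem:converse}
Let $Z$ be a product \eqref{eq:euler}. Consider a multiset consisting of pairs $\pm z$ with $|\im(z)|\le\frac12$, of which $O(T\log T)$ satisfy $|z|\le T$ as $T\to\infty$. If \eqref{eq:explicit} holds for every test function, then $Z\in\cZ(K)$, and the zeros of $\xi_Z$ are the numbers $\frac12+iz$.
\end{lemma}

\begin{proof}
Let $\Xi(\frac12+y)$ be the product over all pairs of $1+y^2/z^2$, or of $y^2$ if $z=0$. It is even in $y$ and entire of order at most $1$. Its logarithmic derivative is $\sum_zy/(y^2+z^2)$, and the same formula holds for $\xi_{\zeta_K}$ with its own zeros.

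Subtract from \eqref{eq:explicit} the corresponding formula for $\zeta_K$. For $y>\frac12$, truncating and mollifying $e^{-y|u|}$ gives test functions $g_N$ with $g_N(u)\ll e^{-y|u|}$ and $\hat g_N(z)\ll(1+|z|^2)^{-1}$, uniformly in $N$ and in $|\im(z)|\le\frac12$. We may therefore pass to $g(u)=e^{-y|u|}$, for which $\hat g(z)=2y/(y^2+z^2)$. This gives
\[
\frac{\Xi'}\Xi(s)-\frac{\xi_{\zeta_K}'}{\xi_{\zeta_K}}(s)=\frac{Z'}Z(s)-\frac{\zeta_K'}{\zeta_K}(s)\qquad(s>1).
\]
Hence $\xi_Z$ is a non-zero constant multiple of $\Xi$. Its order is exactly $1$ by Stirling's formula.
\end{proof}

The next proposition solves equations of this kind. The field enters only through the number $D$. We need $a=0$ for Theorem \ref{thm:main} and $a>0$ for Theorem \ref{thm:strip}.

\begin{proposition}\label{prop:solve}
Let $0\le a<\frac12$ and $\beta=(\frac12-a)/500$. There is a constant $C_0=C_0(a)$ such that the following holds whenever $B\ge1$ and $D$ is sufficiently large in terms of $a$ and $B$. Let $w$ be a measurable function on $[0,\infty)$ with $C_0\ell\le w\le B\ell$. Let $\cP_+,\cP_-$ be disjoint sets of primes such that, for some $\alpha_\pm\in[1/B,1]$,
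\begin{equation}\label{eq:supply}
\Bigg|\sum_{p\le x,\ p\in\cP_\pm}p^{it}\log p-\alpha_\pm\frac{x^{1+it}}{1+it}\Bigg|\le Bx^{9/10}\ell(t)\qquad(x\ge2,\ t\in\R).
\end{equation}
For $p\in\cP_\pm$, let real numbers $c(p^k)$ be given with $c(p)=\pm1$ and $|c(p^k)|\le B$, and put
\[
\sigma_p=\sum_{k\ge1}\frac{c(p^k)\log p}{p^{k/2}\cosh(ak\log p)}\,\delta_{k\log p}.
\]
Then there are real numbers $t_1,t_2,\ldots$, of which $O(T\log T)$ lie in $[-T,T]$, and a set $\cS\subset\cP_+\cup\cP_-$ with $O(x^{1-\beta})$ elements up to $x$, such that every test function satisfies
\begin{equation}\label{eq:solve}
\sum_i\hat g(t_i)+\sum_{p\in\cS}\int g\,d\sigma_p=\int_0^\infty\hat g(t)w(t)\,dt.
\end{equation}
\end{proposition}

The proof requires four lemmas. Until the end of that proof, $U$ and $\Omega$ denote parameters with $\Omega=e^{\beta U}\ge D$. In particular, they are large in terms of $a$ and $B$, and
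\[
e^{-U}\le\Omega^{-1000},\qquad e^{-(1/2-a)U}=\Omega^{-500}.
\]
The first lemma is a sampling inequality that uses no points near the origin. It will allow us to leave the low zeros untouched.

\begin{lemma}\label{lem:sampling}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $h=c_1/U$, $I_m=[mh,(m+1)h]$ and $I_m^+=[(m-1)h,(m+2)h]$. Let $R$ be $0$ or $\Omega^{1/4}$, and let $m$ run over the integers $m\ge R/h$. Then there are weights $0<v_m\le(1+mh/\Omega)^{-3}$, with $v_m\ge\frac1{16}$ for $R^2/2\le mh\le\Omega$, such that
\begin{equation}\label{eq:sampling}
\sum_mv_m\max_{I_m^+}|f'|\ll U\sum_mv_m\min_{I_m}|f|
\end{equation}
whenever $f=(\hat g)'$ for a test function $g$ supported in $[-U,U]$. The implied constant is absolute.
\end{lemma}

\begin{proof}
If $R=0$, put $q=1$. Otherwise put
\[
q(t)=\left(1-\left(\frac{\sin(t/100R)}{t/100R}\right)^2\right)^N,\qquad N=\lfloor50UR\rfloor.
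\]
Then $0\le q\le1$, the spectrum of $q$ lies in $[-U,U]$, and $q$ vanishes to order $2N$ at $0$. For $|t|\ge R/2$ we have $q'/q\ll N/R\ll U$. For $|t|\ge R^2/2$ we have $q(t)\ge1-N(100R/t)^2\ge\frac12$. Let $v(t)=(1+|t|/\Omega)^{-3}$ and $v_m=q(mh)v(mh)$. Both $q$ and $v$ vary by a bounded factor on each $I_m^+$.

The function $G=qf$ is odd and has spectrum in $[-2U,2U]$. Fix $\psi$ such that $\hat\psi\in C_c^\infty(-3,3)$ equals $1$ on $[-2,2]$. Then
\begin{equation}\label{eq:reproduce}
G(z)=U\int_\R G(s)\psi(U(z-s))\,ds.
\end{equation}
Put $J=\int_0^\infty v|G|$ and $G^*(t)=\max_{|s-t|\le2h}|G'(s)|$. Differentiating \eqref{eq:reproduce} and using $v(t)\le v(s)(1+U|t-s|)^3$, we find
\begin{equation}\label{eq:bernstein}
\int_0^\infty vG^*\ll UJ.
\end{equation}
If $R>0$, then \eqref{eq:reproduce} also gives $G(z)\ll UJe^{18UR}$ for $|z|\le6R$. By Schwarz's lemma, $G(t)\ll UJe^{18UR}3^{-2N}$ for $|t|\le2R$. Thus $[0,2R]$ contributes at most $J/4$ to $J$.

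The intervals $I_m$ cover $[2R,\infty)$. For $t\in I_m$, comparison with a point of $I_m$ at which $|f|$ is minimal gives $v(t)|G(t)|\ll v_m\min_{I_m}|f|+hv(t)G^*(t)$. Hence
\[
J\ll h\sum_mv_m\min_{I_m}|f|+c_1J,
\]
and we fix $c_1$ so small that the last term can be absorbed on the left. Finally, $q|f'|\ll|G'|+U|G|$ on $I_m^+$. By \eqref{eq:bernstein},
\[
h\sum_mv_m\max_{I_m^+}|f'|\ll\int_0^\infty v\,(G^*+U|G|)\ll UJ.\qedhere
\]
\end{proof}

The second lemma moves a rounding error to the right without changing its low frequencies.

\begin{lemma}\label{lem:sweep}
Let $Y\ge1$ and $0<\eta\le(2Y\Omega^2)^{-1}$, and let $\nu$ be a finite measure on $[Y-\eta,Y]$. Then there is a measure $\nu^\sharp$ on $[Y,\infty)$ such that $\widetilde{\nu^\sharp}=\tilde\nu$ on $[-\Omega,\Omega]$ and
\[
\|\nu^\sharp\|_*\ll Y^2\left(|\nu(\R)|+\eta Y\Omega^2\|\nu\|\right).
\]
\end{lemma}

\begin{proof}
Let $f$ be a real linear combination of functions $\cos(tu)$ with $|t|\le\Omega$, and suppose that $|f(u)|\le u^2$ for $u\ge Y$. The entire function $f_1(z)=f(z)z^{-2}\sin^2(z/Y)$ is $O_f(e^{2\Omega|\im(z)|})$, and $|f_1|\le1$ on the real rays $|u|\ge Y$. On the complement of these rays, $\re\sqrt{Y^2-z^2}\ge|\im(z)|$. The function
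\[
\log|f_1(z)|-2\Omega\re\sqrt{Y^2-z^2}
\]
is therefore subharmonic and bounded above there, with non-positive boundary values. By the Phragm\'en--Lindel\"of principle it is non-positive. Hence $f(z)\ll Y^2$ on the disc $|z-Y|\le(Y\Omega^2)^{-1}$, and Cauchy's estimate gives $f'\ll Y^3\Omega^2$ on $[Y-\eta,Y]$. It follows that
\[
\int f\,d\nu\ll Y^2|\nu(\R)|+\eta Y^3\Omega^2\|\nu\|.
\]
This bounds the functional $f(u)/u^2\mapsto\int f\,d\nu$ on a subspace of $C_0([Y,\infty))$. The theorems of Hahn--Banach and Riesz now provide $\nu^\sharp$.
\end{proof}

The third lemma controls random choices of primes at all frequencies at once.

\begin{lemma}\label{lem:random}
Let $x\ge2$, and let $X_p$, for $p\le x$, be independent real random variables with $|X_p|\le M$ and $\sum_p\operatorname{Var}X_p\le M^2$. With probability at least $1-x^{-2}$, we have
\[
\sum_{p\in I}(X_p-\mathbb EX_p)p^{it}\ll M\log(x+|t|)
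\]
for all intervals $I\subset[1,x]$ and all real $t$. The implied constant is absolute.
\end{lemma}

\begin{proof}
For $y\ge1$, Bernstein's inequality shows that a given sum exceeds $2yM$ in modulus with probability at most $4e^{-y/4}$. Take $y=100\log(x+|t|)$, and sum these probabilities over $t\in x^{-2}\mathbb Z$ and over the at most $x^2$ sets of primes involved. The bound extends to all $t$, because the derivative of each sum is at most $2Mx\log x$.
\end{proof}

With the last two lemmas we can replace a block of a continuous measure by primes.

\begin{lemma}\label{lem:primes}
Assume the hypotheses of Proposition \ref{prop:solve}. Let $F$ be a real $C^1$ function with $|F|,|F'|\le\Omega^3$, and let $\lambda$ be a measure on $[U,\infty)$ with $\|\lambda\|_*\le1$. Then there are a set $\cS'\subset(\cP_+\cup\cP_-)\cap[e^U,e^{2U})$ and a measure $\lambda'$ on $[2U,\infty)$ such that
\[
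\nu=\sum_{p\in\cS'}\sigma_p+\lambda'-F\one_{[U,2U)}\,du-\lambda
\]
satisfies $\tilde\nu=0$ on $[0,\Omega]$ and $\tilde\nu(t)\ll U^{-2}\ell(t)$ for all $t$. Moreover,
\[
\|\lambda'\|_*\le\|\lambda\|_*+\Omega^{-1}\qquad\text{and}\qquad\sum_{p\in\cS'}p^{-1/2-a}\le\Omega^4.
\]
\end{lemma}

\begin{proof}
The leading term of $\sigma_p$ is $c(p)\omega(p)\delta_{\log p}$, where
\[
p^{-1/2-a}\log p\le\omega(p):=\frac{\log p}{\sqrt p\cosh(a\log p)}\le p^{-1/2}\log p.
\]
Divide $[U,2U)$ into intervals $J_i=[Y_{i-1},Y_i)$ of a common length $\eta\in[\frac12\Omega^{-10},\Omega^{-10}]$. We say that $p$ belongs to $J_i$ if $\log p\in J_i$.

We first round $F$. Let $F_\pm=\max(\pm F,0)$, and select the primes $p\in\cP_\pm\cap[e^U,e^{2U})$ independently with probabilities
\[
\frac{F_\pm(\log p)\log p}{\alpha_\pm\,p\,\omega(p)}\le B\Omega^3p^{a-1/2}\le1.
\]
Let $\nu_i$ be the sum of the leading terms of the selected primes belonging to $J_i$, minus $F\one_{J_i}\,du$. Partial summation in \eqref{eq:supply} gives $\mathbb E\hat\nu_i(t)\ll B^2\Omega^3e^{-U/10}\ell(t)$. Each random term has size $O(Ue^{-U/2})$, and the variances add up to $O(B\Omega^3U^2e^{-U/2})$. We apply Lemma \ref{lem:random} with $x=e^{2U}$ and $M=e^{-U/5}$, once with the signs $c(p)$ and once without them. This gives a selection for which
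\begin{equation}\label{eq:firstpass}
|\hat\nu_i(t)|\le\Omega^{-89}\ell(t)\qquad\text{and}\qquad\|\nu_i\|\le3\eta\Omega^3
\end{equation}
for all $i$ and $t$. By \eqref{eq:supply}, the primes of either set $\cP_\pm$ that belong to $J_i$ have total weight $\sum\omega(p)\ge\Omega^{500}\eta/(2B)$. So the unselected ones still have total weight greater than $1$.

Next we treat $J_1,J_2,\ldots$ in turn, starting with $\lambda_0=\lambda$. Suppose that $\lambda_{i-1}$ is supported on $[Y_{i-1},\infty)$ and that $\|\lambda_{i-1}\|_*\le2$. Let $\lambda^\circ$ be its restriction to $J_i$, and put $m_i=\|\lambda^\circ\|\le1$. Each weight $\omega(p)$ is at most $\Omega^{-400}$. By rounding $\lambda^\circ(\R)$ towards zero, we can therefore choose unselected primes belonging to $J_i$, all of one sign, whose leading terms add up to $\lambda^\circ+\nu_i'$, where
\[
|\nu_i'(\R)|\le\Omega^{-400}\qquad\text{and}\qquad\|\nu_i'\|\le2m_i.
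\]
Lemma \ref{lem:sweep} with $Y=Y_i$, together with \eqref{eq:firstpass}, gives
\[
\|(\nu_i+\nu_i')^\sharp\|_*\le O\left(U^2\Omega^{-87}+\eta U^3\Omega^2(\eta\Omega^3+m_i)\right)\le\tfrac12U^2m_i+\eta\Omega^{-4}.
\]
Put $\lambda_i=\lambda_{i-1}-\lambda^\circ-(\nu_i+\nu_i')^\sharp$. This measure is supported on $[Y_i,\infty)$, and
\[
\|\lambda_i\|_*\le\|\lambda_{i-1}\|_*-\tfrac12U^2m_i+\eta\Omega^{-4}.
\]
There are $U/\eta$ intervals. Hence $\|\lambda_i\|_*\le\|\lambda\|_*+U\Omega^{-4}\le2$ throughout, and $\sum_im_i\le4U^{-2}$.

Let $\cS'$ consist of all primes chosen in the two passes. Then $\sum_{p\in\cS'}\omega(p)\le4U\Omega^3$, which gives the last assertion. The terms with $k\ge2$ in $\sum_{p\in\cS'}\sigma_p$ are supported on $[2U,\infty)$, and their sum has $\|\cdot\|_*$-norm $O(BU^3\Omega^3e^{-U/2})$. We subtract them from the final $\lambda_i$ to obtain $\lambda'$. Then $\|\lambda'\|_*$ satisfies the stated bound, and
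\[
\nu=\sum_i\left(\nu_i+\nu_i'-(\nu_i+\nu_i')^\sharp\right).
\]
Thus $\tilde\nu=0$ on $[0,\Omega]$. For general $t$ we bound $\tilde\nu_i(t)$ by \eqref{eq:firstpass} and the other terms by their total variations, whose sum is $O(U^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solve}]
Let $c_2\le\frac1{20}$ be a sufficiently small positive absolute constant, and put $C_0=8/(\beta c_1c_2^2)$. For $j\ge0$ let
\[
\Omega_j=D^{2^j},\qquad U_j=\beta^{-1}\log\Omega_j,\qquad h_j=c_1/U_j.
\]
Put $R_0=0$, and $R_j=\Omega_j^{1/4}$ for $j\ge1$. We repeatedly modify a pair of measures $(\mu,\sigma)$ that satisfies
\begin{equation}\label{eq:invariant}
\int\hat g\,d\mu+\int g\,d\sigma=\int_0^\infty\hat g\,w\,dt
\end{equation}
for all test functions. By \eqref{eq:dual}, this identity is preserved by the two moves
\begin{equation}\label{eq:moves}
(\mu,\sigma)\mapsto\left(\mu+\Delta,\ \sigma-2\tilde\Delta\,du\right)\qquad\text{and}\qquad(\mu,\sigma)\mapsto\left(\mu-\tfrac1\pi\tilde\nu\,dt,\ \sigma+\nu\right),
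\end{equation}
where $\Delta$ and $\nu$ are finite measures and the densities are taken on $(0,\infty)$. At the start of stage $j$ the pair will have the following form.
\begin{enumerate}
\item[(A)] The measure $\mu$ is the sum of finitely many unit atoms and of $\varrho\one_{[T_{j-1},\infty)}\,dt$, where $w/2\le\varrho\le2w$. Here $T_{-1}=0$, and $T_i\in[\Omega_i-1,\Omega_i]$ for $i\ge0$.
\item[(B)] We have $\sigma=\sum_p\sigma_p+F\one_{[U_j,\infty)}\,du+\lambda$, where the sum is over a set of primes below $e^{U_j}$ and $|F|,|F'|\le\Omega_j^3/2$. The measure $\lambda$ is supported on $[U_j,\infty)$, and $\|\lambda\|_*\le\sum_{i<j}\Omega_i^{-1}$.
\end{enumerate}
We begin with $\mu=w\,dt$ and $\sigma=0$. In the description of stage $j$ we drop the index from $\Omega_j,U_j,h_j,R_j$.

\smallskip
\emph{Creating zeros.} Choose $T_j\in[\Omega-1,\Omega]$ such that $\int_{T_{j-1}}^{T_j}\varrho$ is an integer, and cut $[T_{j-1},T_j]$ into cells on which $\varrho$ has integral $1$. On each cell replace $\varrho\,dt$ by a unit atom at its barycentre. Call the resulting measure $\mu^{(0)}$.

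A cell created at any stage has length at most $2/(C_0\min\ell)\le1$, the minimum being taken over the cell. If it meets $[R,\infty)$, then $\ell\ge\beta U/4$ on it, so its length is at most $c_2^2h$. Let $g$ be a test function supported in $[-U,U]$, and put $f=(\hat g)'$. Taylor's theorem at the barycentres gives
\begin{equation}\label{eq:initial}
\left|\int\hat g\,d(\mu^{(0)}-\mu)\right|\le c_2^2h\int_{T_{j-1}}^{T_j}|f'|.
\end{equation}

We remove this error by translating one unit of mass in each interval $I_m$ of Lemma \ref{lem:sampling}. If $(m+\frac12)h>T_j$, let $\pi_m$ be the uniform probability measure on the last quarter of $I_m$. Otherwise let $\pi_m$ be a unit atom of $\mu^{(0)}$ in the first half of $I_m$. We shall move $\pi_m$ by at most $c_2h$.

To see that the required atom exists, note that the point $(m+\frac14)h>R$ lies in a cell created at some stage $i\le j$. Since $\Omega_i>R$, we have $i\ge j-1$. The atom of this cell has therefore been moved by at most $c_2h_{j-1}=2c_2h$ so far. It lies within $3c_2h<h/4$ of the point.

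Put $[f]=h\sum_mv_m\left|\int f\,d\pi_m\right|$. As $f$ is real, $\left|\int f\,d\pi_m\right|\ge\min_{I_m}|f|$. So \eqref{eq:sampling} gives
\begin{equation}\label{eq:control}
h^2\sum_mv_m\max_{I_m^+}|f'|\ll[f].
\end{equation}
We construct measures $\mu^{(r)}$, obtained from $\mu^{(0)}$ by translating each $\pi_m$ by some $b_m$ with $|b_m|\le c_2(1-2^{-r})hv_m$, such that
\[
e_r(g):=\int\hat g\,d(\mu^{(r)}-\mu)\qquad\text{satisfies}\qquad|e_r(g)|\le c_22^{-r-1}[f]
\]
for all $g$ as above. For $r=0$ this follows from \eqref{eq:initial} and \eqref{eq:control}, because $c_2$ is small and $v_m\ge\frac1{16}$ whenever $I_m$ meets $[T_{j-1},T_j]$. Given $\mu^{(r)}$, the Hahn--Banach theorem in $\ell^1$ provides real numbers $b_m'$, independent of $g$, with
\[
e_r(g)=-\sum_mb_m'\int f\,d\pi_m\qquad\text{and}\qquad|b_m'|\le c_22^{-r-1}hv_m.
\]
We replace $b_m$ by $b_m+b_m'$. By \eqref{eq:control}, the new error satisfies
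\begin{align*}
|e_{r+1}(g)|&=\left|\sum_m\int\left(\hat g(t+b_m+b_m')-\hat g(t+b_m)-b_m'f(t)\right)d\pi_m(t)\right|\\
&\le c_2h\sum_m|b_m'|\max_{I_m^+}|f'|\le c_22^{-r-2}[f].
\end{align*}

Letting $r\to\infty$, we obtain displacements $|b_m|\le c_2hv_m$ and a measure $\mu+\Delta$ with $\int\hat g\,d\Delta=0$ for all these $g$. By \eqref{eq:dual}, $\tilde\Delta=0$ on $[0,U]$. The uniform pieces stay to the right of $T_j$. Translating them changes $\varrho$ by at most $4/h$, and the $m$-th of them contributes at most $v_m$ to $\|\Delta\|$. Therefore
\[
\int(1+|t|)\,|d\Delta(t)|\ll B\Omega^2\ell(\Omega)+\Omega^2/h,
\]
and this integral is at most $\Omega^3/4$. We make the first move in \eqref{eq:moves}. It leaves $\sigma$ unchanged on $(0,U)$ and replaces $F$ by $F-2\tilde\Delta$, so that now $|F|,|F'|\le\Omega^3$.

\smallskip
\emph{Creating primes.} We apply Lemma \ref{lem:primes} and make the second move in \eqref{eq:moves}. This establishes (B) for $j+1$. Since $\tilde\nu=0$ on $[0,\Omega]$, its only effect on $\mu$ is to change $\varrho$ on $[T_j,\infty)$ by $O(U^{-2}\ell)$.

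It remains to check the bounds for $\varrho$ in (A). Over all stages, the second moves change $\varrho(t)$ by $O(U_0^{-2}\ell(t))$, which is at most $w(t)/4$. If $t\ge T_j$, then $\ell(t)\ge\beta U_j$, so the first moves up to stage $j$ change $\varrho(t)$ by at most
\[
\sum_{i\le j}\frac4{h_i}\le\frac{8U_j}{c_1}\le c_2^2C_0\ell(t)\le\frac{w(t)}4.
\]
This completes the induction.

\smallskip
\emph{Passing to the limit.} Let $\cS$ be the set of all chosen primes. Since $R_j\to\infty$, every atom is moved only finitely often, and by at most $1$ in total. Let $t_1,t_2,\ldots$ be the final positions. On each bounded interval, $\mu$ and $\sigma$ are eventually equal to $\sum_i\delta_{t_i}$ and $\sum_{p\in\cS}\sigma_p$. Moreover, $\mu([-T,T])\ll BT\ell(T)$ for $T\ge1$, uniformly in $j$. As $\hat g$ decays rapidly, \eqref{eq:invariant} implies \eqref{eq:solve}. Finally, Lemma \ref{lem:primes} shows that the number of $p\in\cS$ up to $x$ is at most $x^{1/2+a}\sum_{\Omega_j\le x^\beta}\Omega_j^4\ll x^{1-\beta}$.
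\end{proof}

To verify \eqref{eq:supply} we use the following standard consequence of a zero-free half-plane.

\begin{lemma}\label{lem:cheb}
Let $\frac12\le\theta<\theta'<1$, let $K'$ be the normal closure of $K$, and suppose that $\zeta_{K'}(s)\ne0$ for $\re(s)>\theta$. Then the same holds for $\zeta_K$. If $\cP$ is the set of unramified primes whose Frobenius lies in a given union of conjugacy classes of $\operatorname{Gal}(K'/\Q)$, of density $\alpha$, then
\[
\sum_{p\le x,\ p\in\cP}p^{it}\log p=\alpha\frac{x^{1+it}}{1+it}+O_{n,\theta,\theta'}\left(x^{\theta'}\ell(t)\right)\qquad(x\ge2,\ t\in\R).
\]
\end{lemma}

\begin{proof}
By Artin's induction theorem, the indicator of the classes and the permutation character of $K$ are linear combinations, with coefficients $O_n(1)$, of characters induced from characters $\chi$ of cyclic subgroups. The Hecke $L$-functions $L(s,\chi)$ of one cyclic subgroup multiply to $\zeta_{K'}$, so they have no zeros with $\re(s)>\theta$. This gives the first claim.

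Since $\log d_{K'}\ll_n\log d_K$, the partial fraction expansion \cite[Proposition 5.7]{IK} gives $\frac{L'}L(s,\chi)\ll\ell(\im(s))+|s-1|^{-1}$ for $\re(s)\ge\frac12(\theta+\theta')$. Apply Perron's formula to $-\frac{L'}L(s-it,\chi)$, truncated at a height in $[x,x+3]$ that differs from $|t|$ by at least $1$, and move the contour to $\re(s)=\frac12(\theta+\theta')$. The pole at $1+it$ gives the main term, and if it is not crossed, then the main term is $O(1)$. Prime powers and ramified primes contribute $O_n(\sqrt x+\log d_K)$.
\end{proof}

We shall form each multiple zero by withdrawing mass from the surrounding density of zeros. The next lemma keeps the depth of this withdrawal as small as possible, and it is responsible for the sharp constant.

\begin{lemma}\label{lem:kernel}
For every $\eps>0$ there is an even real Schwartz function $\Phi$ with $\hat\Phi=1$ on $[-1,1]$ and $\Phi\le\frac{1+\eps}{2\pi}$ on $\R$.
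\end{lemma}

\begin{proof}
Let $\eta>0$ be small. Choose an even Schwartz function $\psi$ with $0\le\psi\le1=\psi(0)$ and with $\hat\psi$ supported in $[-\eta,\eta]$. By Poisson summation, the measure
\[
\nu=\frac{\psi(t)}{2\pi}\,dt-\sum_{j\ne0}\psi(2\pi j)\delta_{2\pi j}=\delta_0-\frac{\psi(t)}{2\pi}\sum_{j\ne0}e^{ijt}\,dt
\]
has $\hat\nu=1$ on $[-1+\eta,1-\eta]$. If $\varphi$ is a centred Gaussian probability density, then $\Phi_1=\nu*\varphi$ is a Schwartz function with $\Phi_1\le\frac1{2\pi}$. Fix a test function $\chi$ equal to $1$ on $[-1,1]$, and define $\Phi_2$ by $\hat\Phi_2=\chi\cdot(1-\hat\varphi)$. If the variance of $\varphi$ is small, then $|\Phi_2|\le\eta$. Now take $\Phi(t)=(1-\eta)^{-1}(\Phi_1+\Phi_2)(t/(1-\eta))$.
\end{proof}

We can now prove Theorem \ref{thm:main}. Put
\[
\eps=\frac1n,\qquad A=\frac{1+\eps}{1-\theta}\ge2+2\eps,\qquad n'=n-n_0+1,
\]
and take $\Phi$ from Lemma \ref{lem:kernel}. Implied constants may now depend on $n$ and $\theta$ unless they are called absolute, and $L_0$ is large in terms of them. For $r\ge1$ define
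\[
L_r=2^rL_0,\qquad y_r=A\log L_r,\qquad M_r=\left\lfloor\frac{n'L_r}{y_r}\right\rfloor,\qquad G_r(u)=M_r\left(1-\hat\Phi\left(\frac u{y_r}\right)\right).
\]
The function $G_r$ vanishes on $[0,y_r]$, and its supremum and total variation are $O(L_r)$. We shall place zeros of order $M_r$ at heights $\pm\tau_r$, where $\tau_r\in[e^{L_r},2e^{L_r}]$ is still to be chosen. Every test function satisfies
\begin{equation}\label{eq:plant}
\sum_rM_r\hat g(\tau_r)=\int_0^\infty\hat g\,P\,dt-\int_0^\infty g\,H\,du,
\end{equation}
where
\[
P(t)=\sum_r\sum_\pm M_ry_r\Phi(y_r(t\pm\tau_r))\qquad\text{and}\qquad H(u)=-2\sum_rG_r(u)\cos(\tau_ru).
\]
For a given $t\ge0$, at most one $r$ has $|t-\tau_r|\le\tau_r/2$, and then $L_r\le\ell(t)$. All other terms of $P(t)$ add up to at most $1$ in modulus. Hence
\begin{equation}\label{eq:P}
P\le\frac{n'+1}{2\pi}\,\ell+1\qquad\text{and}\qquad|P|\ll_n\ell.
\end{equation}
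Furthermore, $H$ vanishes on $[0,y_1]$, and $H(u)\ll\sum_{y_r\le u}L_r\ll e^{u/A}$. Since $A>2$, we have $|H(\log p)|\le\sqrt p/3$ for all $p$.

Our next aim is to reproduce the integral of $gH$ in \eqref{eq:plant} by primes. Put $d\Pi(u)=\sum_p\frac{\log p}p\delta_{\log p}-du$ on $(0,\infty)$, and let
\[
Q_r(s)=\int_0^\infty G_r(u)e^{isu}\,d\Pi(u)\qquad(s\in\R).
\]

\begin{lemma}\label{lem:heights}
These improper integrals converge, and the $\tau_r$ can be chosen such that
\[
Q_r(\tau_r+t)\ll L_r^{-\eps/4}\log(|t|+2)\qquad\text{for all }r\text{ and all real }t.
\]
\end{lemma}

\begin{proof}
We drop the index $r$ and define $\theta'>\theta$ by $(1-\theta')A=1+\eps/2$. By Lemma \ref{lem:cheb} for the field $\Q$ and partial summation, the range $u>V$ contributes
\begin{equation}\label{eq:tail}
\ll Le^{-(1-\theta')V}\left(L+\log(|t|+2)\right)
\end{equation}
to $Q(\tau+t)$, for any $\tau\in[e^L,2e^L]$. Taking $V=y$ proves the claim when $\log(|t|+2)\ge L^{1-\eps/4}$.

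For the remaining $t$, the range $u>2y$ contributes $O(L^{-\eps})$ by \eqref{eq:tail}, and $\int_y^{2y}G(u)e^{i(\tau+t)u}\,du\ll Le^{-L}$. We are left with $q(\tau+t)$, where
\[
q(s)=\sum_{y<\log p\le2y}a_pp^{is},\qquad a_p=G(\log p)\frac{\log p}p,\qquad\sum_pa_p^2(1+\log^2p)\ll L^2y^4e^{-y}\ll L^{-\eps}.
\]
Choose $\tau$ uniformly at random in $[e^L,2e^L]$. Let $m$ be an integer with $\log(|m|+2)\le2L^{1-\eps/4}$, and put $k=\lceil\log(|m|+2)\rceil$. The Dirichlet polynomial $q^k$ has length at most $e^{2ky}\le e^L$, and the squares of its coefficients add up to at most $k!(\sum_pa_p^2)^k$. The same applies to $q'$, with $a_p\log p$ in place of $a_p$. By the mean value theorem \cite[Theorem 9.1]{IK} and Minkowski's inequality, the random variable
\[
\max_{|t-m|\le1/2}|q(\tau+t)|\le\int_{m-1/2}^{m+1/2}\left(|q(\tau+t)|+|q'(\tau+t)|\right)dt
\]
has $L^{2k}$-norm $O(\sqrt k\,L^{-\eps/2})$. For large $L_0$, it therefore exceeds $kL^{-\eps/4}$ with probability at most $e^{-4k}\le(|m|+2)^{-4}$. The sum of these probabilities over $m$ is less than $1$, so a suitable $\tau$ exists.
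\end{proof}

We fix these heights. Applying \eqref{eq:dual} to truncations of the measures $G_r(u)\cos(\tau_ru)\,d\Pi(u)$, and using \eqref{eq:tail} to pass to the limit, we obtain
\begin{equation}\label{eq:mean}
\sum_pH(\log p)\frac{\log p}pg(\log p)-\int_0^\infty g\,H\,du=-\frac1\pi\int_0^\infty\hat g(t)\sum_r\sum_\pm\re Q_r(\tau_r\pm t)\,dt.
\end{equation}
By Lemma \ref{lem:heights}, the double sum is at most $\ell(t)$ in modulus.

We start with the type $(1,n-1)$ at every prime. To \emph{raise} a prime means to change its type to $(1,1,n-2)$, and to \emph{lower} it means to change its type to $(n)$. We may assume $n\ge5$. These operations then change $\Lambda_Z(p^k)/\log p$ by numbers $c(p^k)$ with $c(p)=\pm1$ and $|c(p^k)|\le n$.

Independently for each prime $p$, do one of the following:
\begin{itemize}
\item with probability $\frac13$ each, put $p$ into $\cP_+$ or into $\cP_-$, keeping its type for now;
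\item with probability $|H(\log p)|/\sqrt p$, raise or lower $p$ according to the sign of $H(\log p)$;
\item otherwise do nothing.
\end{itemize}
Call the resulting product $Z_1$, and write $\Lambda_{Z_1}(p)=(1+e_p)\log p$. Then $\mathbb Ee_p=H(\log p)/\sqrt p$.

For each $j\ge2$, apply Lemma \ref{lem:random} with $x=2^j$ to the three families
\[
\one_{p\in\cP_+}\log p,\qquad\one_{p\in\cP_-}\log p,\qquad\one_{p>2^{j-1}}e_p\frac{\log p}{\sqrt p}.
\]
The total probability of failure is at most $\frac14$. For the first two families we take $M=j2^{j/2}$. Together with Lemma \ref{lem:cheb} for $\Q$, they give \eqref{eq:supply} with $\alpha_\pm=\frac13$ and an absolute $B$. For the third family we may take $M\ll j2^{-j(1/2-1/A)/2}$, and this family vanishes unless $2^j>e^{y_1}$. Summing over the dyadic blocks gives, for large $L_0$,
\begin{equation}\label{eq:fluct}
\left|\sum_p(e_p-\mathbb Ee_p)\frac{\log p}{\sqrt p}\cos(t\log p)\right|\le\ell(t).
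\end{equation}
The expectation of $n\sum_p|e_p|\frac{\log p}p$ tends to $0$ as $L_0\to\infty$, so we can fix an outcome for which this sum is also at most $1$. Then $\sum|\Lambda_{Z_1}(m)-\Lambda(m)|/\sqrt m$, taken over $m=p^k$ with $k\ge2$, is bounded by an absolute constant. Combining this with \eqref{eq:dual}, \eqref{eq:mean} and \eqref{eq:fluct}, we arrive at
\begin{equation}\label{eq:Z1}
\sum_m\frac{\Lambda_{Z_1}(m)-\Lambda(m)}{\sqrt m}g(\log m)=\int_0^\infty g\,H\,du+\int_0^\infty\hat g\,w_1\,dt,
\end{equation}
where $|w_1|\le C\ell$ with an absolute constant $C$.

Now put $w=w_K-w_\Q-P-w_1$. If $D$ is large in terms of $n$, then $w_K-w_\Q\ge\frac{n-2}{2\pi}\ell$. So \eqref{eq:P} gives
\[
\left(\frac{n_0-4}{2\pi}-C-1\right)\ell\le w\ll_n\ell.
\]
We choose the absolute constant $n_0$ such that the left side is at least $C_0(0)\ell$, and apply Proposition \ref{prop:solve} with $a=0$. Let $Z$ be obtained from $Z_1$ by raising the primes in $\cS\cap\cP_+$ and lowering those in $\cS\cap\cP_-$. The sum of \eqref{eq:solve}, \eqref{eq:plant} and \eqref{eq:Z1} is
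\[
\sum_i\hat g(t_i)+\sum_rM_r\hat g(\tau_r)+\sum_m\frac{\Lambda_Z(m)-\Lambda(m)}{\sqrt m}g(\log m)=\int_0^\infty\hat g\,(w_K-w_\Q)\,dt.
\]
Doubling this and adding the explicit formula for $\zeta$ gives \eqref{eq:explicit}. By Lemma \ref{lem:converse}, $Z\in\cZ(K)$. The zeros of $\xi_Z$ are the non-trivial zeros of $\zeta$, the points $\frac12\pm it_i$, and the points $\frac12\pm i\tau_r$ taken $M_r$ times. As $\Gamma_\R/\gamma_K$ is entire, so is $Z/\zeta$. Finally,
\[
M_r\sim\frac{(1-\theta)n'}{1+1/n}\cdot\frac{\log\tau_r}{\log\log\tau_r}\qquad\text{and}\qquad\frac{n'}{1+1/n}>n'-1=n-n_0.
\]
This proves Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:RH}]
The constant $\frac12$ is admissible by \cite[Theorem 5]{CCM}. Conversely, take $\theta=\frac12$ in Theorem \ref{thm:main}. Then $Z$ satisfies the Riemann hypothesis, and \eqref{eq:jump} shows that an admissible constant is at least $\frac12(1-n_0/n_K)$. Fields of arbitrarily large discriminant exist in every degree $n_K\ge2$, so we may let $n_K\to\infty$.
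\end{proof}

\section{Proof of Theorem \ref{thm:strip}}

Both parts rest on the kernel
\[
\kappa(z)=\frac1{2a\cosh(\pi z/2a)},\qquad\text{for which}\qquad\int_\R\kappa(t-z)e^{itu}\,dt=\frac{e^{izu}}{\cosh(au)}\quad(|\im(z)|<a).
\]
Its positivity in a strip is familiar from unconditional discriminant bounds \cite{Od}. For $Z\in\cZ(K)$ put $W_Z(t)=\sum_z\kappa(t-z)$, where $\frac12+iz$ runs over the zeros of $\xi_Z$. By the symmetries of the zeros, $W_Z$ is real and even.

\begin{lemma}\label{lem:W}
Let $\frac12\le\theta\le1$, $a>\theta-\frac12$ and $\eps>0$. If $Z\in\cZ(K)$ has no zeros with $\re(s)>\theta$, then for $t\in\R$ and $T\ge1$ we have
\begin{align*}
\left|W_Z(t)-\frac n{2\pi}\ell(t)\right|&\le\eps n\ell(t)+O(n),\\
\left|\int_{-T}^TW_Z(t)\,dt-\frac T\pi\log\left(d_K\left(\frac T{2\pi e}\right)^n\right)\right|&\le\eps n\ell(T)+O(n).
\end{align*}
The implied constants depend only on $\theta$, $a$ and $\eps$.
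\end{lemma}

\begin{proof}
The quantities $W_Z(t)$ and $\int_{-t}^tW_Z$ are equal to $\sum_z\hat g(z)$ for
\[
g(u)=\frac{\cos(tu)}{2\pi\cosh(au)}\qquad\text{and}\qquad g(u)=\frac{\sin(tu)}{\pi u\cosh(au)},
\]
respectively. For $V\ge1$, let $\chi$ be a test function that equals $1$ on $[-V,V]$, vanishes outside $[-V-1,V+1]$, and has derivatives bounded independently of $V$. Two integrations by parts show that the transform of $(1-\chi)g$ at a zero is
\[
\ll e^{-(a-\theta+1/2)V}\sum_\pm\frac1{1+|z\pm t|^2}.
\]
Evaluating $\re\frac{\xi_Z'}{\xi_Z}(2+it)$ gives $\sum_z(1+|z\pm t|^2)^{-1}\ll n\ell(t)$. We can therefore fix $V$ such that $(1-\chi)g$ contributes at most $\eps n\ell(t)$.

Now apply \eqref{eq:explicit} to $\chi g$. The prime sum and the polar term are $O(n)$, uniformly in $t$. The last term is $(w_K*\kappa_V)(t)$, or the integral of this function over $[-t,t]$. Here $\kappa_V$ is the even Schwartz function of integral $1$ with transform $\chi(u)/\cosh(au)$. Stirling's formula gives $w_K''(t)\ll n/(1+t^2)$, and hence $(w_K*\kappa_V-w_K)(t)\ll n/(1+t^2)$. It also gives $w_K(t)=\frac1{2\pi}\log\left(d_K(|t|/2\pi)^n\right)+O(n/t^2)$ for $|t|\ge1$. Both estimates follow.
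\end{proof}

For part (a), let $a>\Theta-\frac12$. We claim that
\begin{equation}\label{eq:majorant}
\left|\frac12\sgn\re(z)-\re\int_0^z\kappa\right|\le a\re\kappa(z)\qquad(|\im(z)|<a).
\end{equation}
Write $\pi z/2a=x+iy$. Then
\[
a\re\kappa(z)=\frac{\cosh x\cos y}{2(\sinh^2x+\cos^2y)}\qquad\text{and}\qquad\re\int_0^z\kappa=\frac1\pi\arctan\left(\frac{\sinh x}{\cos y}\right).
\]
The claim is clear for $x=0$. Otherwise its left side is $\phi/\pi$, where $\phi=\arctan(\cos y/\sinh|x|)$. Since $\sinh^2x+\cos^2y\le\cosh^2x$, its right side is at least $\frac12\sin\phi\ge\phi/\pi$.

We apply \eqref{eq:majorant} at $T-z$ and $T+z$ for each zero $\frac12+iz$. Summing over the zeros gives
\[
\left|N_Z(T)-\int_{-T}^TW_Z(t)\,dt\right|\le2aW_Z(T).
\]
Part (a) now follows from Lemma \ref{lem:W} with $\theta=\Theta$ and $a$ close to $\Theta-\frac12$, because $n\ell(T)=\log d_K+n\log T+O(n)$.

For part (b), let $a=\Theta-\frac12$ and $n'=n-n_0+1$. With $L_0$ large, put
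\[
\tau_r=\exp(2^rL_0),\qquad M_r=\left\lfloor\frac{an'}\pi\log\tau_r\right\rfloor,\qquad P(t)=\sum_{r\ge1}\sum_\pm M_r\kappa(t\pm\tau_r).
\]
Since $0<\kappa\le\frac1{2a}$ on $\R$, the argument for \eqref{eq:P} gives $0\le P\le\frac{n'}{2\pi}\ell+1$. By Lemma \ref{lem:cheb}, we may apply Lemma \ref{lem:W} to $\zeta_K$, and for large $D$ it gives $\frac{n-1}{2\pi}\ell\le W_{\zeta_K}\le n\ell$. Hence $w=\frac12(W_{\zeta_K}-P)$ satisfies $C_0(a)\ell\le w\le n\ell$, provided that $n_0$ is large in terms of $a$.

Let $\cP_-$ be the set of primes that split completely in $K$, and assign to them the new type $(1,\ldots,1,2)$. Let $\cP_+$ be the set of unramified primes with no factor of degree one in $K$, and assign to them the new type $(1,1,n-2)$. A transitive permutation group of degree at least $2$ contains an element without fixed points, so both sets have density at least $1/n!$. They satisfy \eqref{eq:supply} by Lemma \ref{lem:cheb}. Let $2c(p^k)\log p$ be the change in $\Lambda_Z(p^k)$ caused by the new type. Then $c(p)=\pm1$ and $|c(p^k)|\le n$.

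Apply Proposition \ref{prop:solve}, and let $Z$ be obtained from $\zeta_K$ by giving the primes in $\cS$ their new types. For a test function $g$, put $G(u)=g(u)\cosh(au)$. Then
\[
\hat G(t)=\frac{\hat g(t+ia)+\hat g(t-ia)}2\qquad\text{and}\qquad\int_\R\hat G(t)\kappa(t-z)\,dt=\hat g(z)\quad(|\im(z)|<a).
\]
Four times the identity \eqref{eq:solve} for $G$ therefore reads
\[
\sum_i\sum_{\pm,\pm}\hat g(\pm t_i\pm ia)+2\sum_rM_r\hat g(\tau_r)+2\sum_m\frac{\Lambda_Z(m)-\Lambda_{\zeta_K}(m)}{\sqrt m}g(\log m)=\sum_z\hat g(z),
\]
where the last sum is over the zeros of $\xi_{\zeta_K}$. Inserting the explicit formula for $\zeta_K$ gives \eqref{eq:explicit} for $Z$. By Lemma \ref{lem:converse}, $Z\in\cZ(K)$, and the zeros of $\xi_Z$ have real parts $1-\Theta$, $\frac12$ and $\Theta$. For large $r$ we have $m_Z(\tau_r)=M_r\ge\frac a\pi(n-n_0)\log\tau_r$. This proves part (b).

\begin{proof}[Proof of Corollary \ref{cor:C1}]
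Every $C_1>\frac1{2\pi}$ is admissible by part (a) with $\Theta=1$. Conversely, let $K$ be the subfield of degree $n$ of the $q$-th cyclotomic field, where $q\equiv1\pmod n$ is a large prime. Then $K$ is normal, and $\zeta_K$ is a product of Dirichlet $L$-functions. By \cite{OA}, part (b) applies with $\theta=\frac78$. With \eqref{eq:jump}, it shows that an admissible $C_1$ is at least $\frac{2\Theta-1}{2\pi}(1-n_0/n)$. We let $n\to\infty$ and then $\Theta\to1$.
\end{proof}

\section{Methods}

No computer calculations are used, and we have not evaluated the constants $n_0$. The proofs of Theorems \ref{thm:main} and \ref{thm:strip} do not depend on the recent preprints \cite{OA,Liu1,AC,Liu2}, which serve only to supply values of $\theta$. The lower bound in Corollary \ref{cor:C1} uses the half-plane $\re(s)>\frac78$ from \cite{OA}.

\end{document}
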